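\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\LE}{{\rm LE}}
\newcommand{\Cp}{{\rm cap}}
\newcommand{\eps}{\epsilon}
\newcommand{\balls}{\mathcal B}
\newcommand{\cones}{\mathcal C}
\newcommand{\mass}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Points of increase for loop-erased walk]{Points of increase for three-dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scaling limit of loop-erased random walk in three dimensions has points of increase, so that the Dvoretzky--Erd\H os--Kakutani theorem for Brownian motion does not survive loop erasure. Almost surely, for all directions simultaneously, every subarc contains a set of such points of positive Hausdorff dimension. On the lattice, we obtain polynomially many planes and spheres that the loop-erased walk crosses exactly once.
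\end{abstract}

\subjclass[2020]{60G17, 60G50, 82B41}

\maketitle

\section{Introduction}

Loop-erased random walk (LERW) is the self-avoiding path that remains when the loops of a simple random walk are removed in the order in which they are formed. It was introduced by Lawler~\cite{Law80}, and it describes the branches of the uniform spanning tree. Its scaling limit is Brownian motion in four or more dimensions~\cite[Chapter 7]{LawBook} and SLE$_2$ in two dimensions~\cite{LSW}. In three dimensions, Kozma~\cite{Koz} proved that the limit exists and is invariant under rotations and dilations. The limit is a simple curve~\cite{SS} whose Hausdorff dimension lies in $(1,5/3]$~\cite{Shi}, and the convergence holds for parametrized curves~\cite{LS}. Adding to it the loops that it meets in a Brownian loop soup gives a Brownian trace~\cite{SS}, and this property has recently been shown to characterize its law~\cite{Cai,CLS}.

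There is no Loewner equation in three dimensions, and many questions about the shape of this curve cannot be reduced to the computation of an exponent. One of the classical questions about a random path is whether it has points of increase: can it pass through a level with its recent past entirely below that level and its near future entirely above? Dvoretzky, Erd\H os, and Kakutani~\cite{DEK} proved that Brownian motion cannot. Hence the coordinates of the scaling limit of LERW have no points of increase in four or more dimensions. As far as we know, the question has been open in three dimensions.

We show that in three dimensions points of increase exist. They occur on every subarc and in all directions at once, and they form a set of positive dimension. In fact we find points at which the past and the future lie in opposite circular cones, each strictly smaller than a half-space. The proof uses the fact that simple random walk only just fails to have such points. We weight each such point of the loop-erased path by the conditional probability that the underlying walk has it too. The first moment of the weighted count is then a random walk quantity. The second moment is the random walk one times an exponential functional of the loop-erased path, and this correction gains a power of the distance.

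The paper is organized as follows. Section~\ref{SectBM} recalls what is known for Brownian motion and in the plane, and Section~\ref{SectResults} states our results. Section~\ref{SectLoops} contains the description of LERW by the loop measure. In Section~\ref{SectCube} we carry out the second moment argument for a loop-erased walk passing through a cube in a general environment. In Section~\ref{SectProof} we deduce the theorems and then prove the random walk estimates that were used along the way.

\section{Points of increase}

\subsection{Brownian motion and restriction measures}\label{SectBM}

A time $t$ is a \emph{point of increase} of a continuous real function $f$ if there is an $\eps>0$ such that $f(t-r)\le f(t)\le f(t+r)$ for $0\le r\le\eps$. The theorem of~\cite{DEK} is a borderline result. Indeed, Peres~\cite{Per} showed that a symmetric random walk of $n$ steps has a global point of increase with probability of order $1/\log n$. Bass and Burdzy~\cite{BB} proved that no straight line, in any direction, separates the past of a planar Brownian path from its future.

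Alberts and Duminil-Copin~\cite{ADC} studied the horizontal lines that meet a conformal restriction sample of exponent $\alpha$ in exactly one point. Using the restriction formula and a second moment argument, they showed that the heights of these lines form a set of dimension $2-2\alpha$ if $\alpha<1$, and that there are none if $\alpha\ge1$. The sample obtained by adding Brownian loops to SLE$_2$ has $\alpha=1$. So even in the plane, the set obtained by putting the erased loops back is exactly critical.

\subsection{Loop-erased random walk}\label{SectResults}

Let $S$ be simple random walk on $\Z^3$, let $\Lambda_n=\{z\in\Z^3:|z|<n\}$, and write $\LE$ for chronological loop erasure. Let $\eta_n$ be the loop erasure of $S$ started at the origin and stopped on leaving $\Lambda_n$. Let $\gamma_n:[0,1]\to\R^3$ be the polygonal curve $n^{-1}\eta_n$ traversed at constant speed.

We use the following facts. As $n\to\infty$ through powers of two, $\gamma_n$ converges in law, for the uniform norm, to an injective curve $\gamma$; see~\cite{SS} and~\cite[Theorems 1.2 and 1.3]{LS}. The law of the trace of $\gamma$ is invariant under rotations~\cite{Koz}. Also, $\gamma(1)$ is the only point of $\gamma$ on the unit sphere, since in a joint subsequential limit $\gamma$ is contained in a Brownian path stopped on that sphere.

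For a unit vector $v$ and $\theta>0$, consider the open convex cone
\[ K_\theta(v)=\{z\in\R^3: z\cdot v>\theta\,|z-(z\cdot v)v|\}. \]
We call $t\in(0,1)$ a \emph{$(v,\theta)$-cone time}, and $\gamma(t)$ a \emph{$(v,\theta)$-cone point}, if there is an $\eps>0$ such that
\begin{equation}\label{conetime}
\gamma(t+r)-\gamma(t)\in\overline{K_\theta(v)},\qquad \gamma(t)-\gamma(t-r)\in\overline{K_\theta(v)},\qquad 0\le r\le\eps .
\end{equation}
Such a time is a point of increase of $v\cdot\gamma$, and the inequalities are strict because $\gamma$ is injective. The three theorems below hold for some constants $\theta,s,c>0$.

\begin{theorem}\label{main}
Almost surely, for every unit vector $v$ and every interval $I\subset[0,1]$ of positive length, the set
\[ \{v\cdot\gamma(t): t\in I \text{ is a $(v,\theta)$-cone time}\} \]
has Hausdorff dimension at least $s$. In particular, almost surely every projection $v\cdot\gamma$ has a dense set of points of increase.
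\end{theorem}

The next two results concern surfaces that cut the whole path.

\begin{theorem}\label{planes}
For all large $n$, with probability at least $c$ there are at least $c\,n^s$ integers $k$ such that $\eta_n$ crosses the plane $\{z_1=k+\frac12\}$ exactly once. For each unit vector $v$, with probability at least $c$ the set of $h\in\R$ such that $\gamma$ meets the plane $\{z\cdot v=h\}$ in exactly one point has Hausdorff dimension at least $s$.
\end{theorem}

\begin{theorem}\label{spheres}
Let $\eta=\LE(S[0,\infty))$ be the infinite loop-erased walk from the origin. Almost surely, for infinitely many $n$, there are at least $c\,n^s$ times $j$ such that $2n\le|\eta(j)|\le4n$ and
\[ \max_{i\le j}|\eta(i)|<\min_{i>j}|\eta(i)|. \]
\end{theorem}

We do not determine the exact dimension in Theorem~\ref{main}, and the value of $s$ given by the proof is small.

\section{Loop-erased walk and the loop measure}\label{SectLoops}

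We write $z=(z_1,z')$ with $z'\in\R^2$, call $z_1$ the \emph{height} of $z$, and set $\e=(1,0,0)$. When a subset of $\R^3$ is used as a set of vertices, we mean its intersection with $\Z^3$. Constants $c,C$ may change from line to line.

Let $G_A$ be the Green's function of $S$ killed on leaving $A$, and let $G=G_{\Z^3}$. We use some standard facts from~\cite[Chapters 4 and 6]{LL}. First,
\begin{equation}\label{green}
G(z,y)=\frac{3}{2\pi|z-y|}+O(|z-y|^{-3}).
\end{equation}
If $O\subset\R^3$ is open and connected and $F\subset O$ is compact, then the Harnack inequality gives a constant $c=c(F,O)>0$ such that for large $n$,
\begin{equation}\label{greenlower}
G_{nO}(z,y)\ge c/n,\qquad z,y\in nF.
\end{equation}
For a finite set $A\subset D$, the last-exit decomposition gives
\begin{equation}\label{capacity}
\Cp(A)\min_{y\in A}G_D(z,y)\le\Pr^z\{S\text{ hits $A$ before leaving }D\}\le\Cp(A)\max_{y\in A}G(z,y).
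\end{equation}

A nearest neighbor path $\omega$ with $|\omega|$ steps has weight $p(\omega)=6^{-|\omega|}$. The \emph{loop measure} $m$ is the measure on unrooted oriented loops induced by giving each rooted loop $\ell$ of positive length the mass $p(\ell)/|\ell|$. If $A$ is finite and $\eta$ is a self-avoiding path in $A$, then by~\cite[Section 9.5]{LL},
\begin{equation}\label{loopformula}
w_A(\eta):=\sum_{\omega\subset A,\ \LE(\omega)=\eta}p(\omega)=p(\eta)\,\exp m\{\ell\subset A:\ell\cap\eta\ne\emptyset\}.
\end{equation}

Let $D\subset\Z^3$ be finite, let $u\in D$, and let $\psi:D\to[0,\infty)$. For a path $\omega$, we write $\psi(\omega)$ for the value of $\psi$ at its terminal vertex. For $A\subset D$, set
\[ H_A(z)=\sum_{y\in A}G_A(z,y)\,\psi(y). \]
If $H_D(u)>0$, then the \emph{LERW associated with $(D,u,\psi)$} is the random self-avoiding path from $u$ in $D$ with law
\[ \Pr\{\eta\}=w_D(\eta)\,\psi(\eta)/H_D(u). \]
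For example, $\eta_n$ without its last step is associated with $(\Lambda_n,0,\psi_n)$, where $6\psi_n(y)$ is the number of neighbors of $y$ outside $\Lambda_n$.

Two Markov properties follow from~\eqref{loopformula} by separating out the loops that meet the given part of the path. Given an initial segment of $\eta_n$ ending at $u\in\Lambda_n$, the remainder is associated with $(D,u,\psi_n)$. Given an initial segment ending at $u$ and a disjoint final segment starting at $\tilde u\in\Lambda_n$, the part between them is associated with $(D,u,1_{\{\tilde u\}})$. In each case $D$ is obtained from $\Lambda_n$ by deleting the given vertices other than $u$ and $\tilde u$.

\section{Loop-erased walk in a cube}\label{SectCube}

Let $0<\theta\le1/10$ and $K=K_\theta(\e)$. For large $N$, let
\[ Q=[-N,N]^3,\qquad Q_0=[-N/16,N/16]^3,\qquad A^\pm=\{z:|z\mp\tfrac34N\e|\le N/8\}. \]
Everything in this section may be translated by a lattice vector.

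Consider a triple $(D,u,\psi)$ with $Q\subset D$, $u\notin Q$, and $\psi=0$ on $Q$. Let $V^-,V^+$ be disjoint subsets of $D$ with $V^\pm\cap Q\subset\{\pm z_1\ge N/2\}$, and put
\[ a=\min_{z\in A^-}G_{V^-}(u,z),\qquad b=\min_{z\in A^+}H_{V^+}(z). \]
We call these data \emph{$\Gamma$-admissible} if $a,b>0$ and
\begin{equation}\label{admissible}
\max_{z\in Q}G_D(u,z)\le\Gamma a,\qquad\max_{z\in Q}H_D(z)\le\Gamma b,\qquad H_D(u)\le\Gamma Nab.
\end{equation}
Informally, it costs only a constant factor to enter the cube through $V^-$ and leave it through $V^+$.

For a vertex $x\in Q_0$, let
\[ D_x^-=V^-\cup[Q\cap(x+\e-K)],\qquad D_x^+=V^+\cup[Q\cap(x+K)]. \]
Since $\theta\le1/10$, we have $D_x^-\cap Q\subset x+\e-K$ and $D_x^+\cap Q\subset x+K$. Thus, inside $Q$, the vertices of $D_x^-$ have height at most $x_1$ and those of $D_x^+$ have height at least $x_1+1$. In particular, $D_x^-$ and $D_x^+$ are disjoint. We call $x$ a \emph{gate} of a path if the path consists of a path from $u$ to $x$ in $D_x^-$, the step from $x$ to $x+\e$, and a path from $x+\e$ in $D_x^+$.

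Call a loop \emph{$x$-forbidden} if it is contained in neither $D_x^-$ nor $D_x^+$. For a self-avoiding path $\eta$, define
\[ f_x(\eta)=1\{x\text{ is a gate of }\eta\}\,\exp\big[-m\{\ell\subset D:\ell\cap\eta\neq\emptyset,\ \ell\text{ is $x$-forbidden}\}\big]. \]
This is the conditional probability, given that its loop erasure is $\eta$, that the underlying walk has a gate at $x$.

We need two sets of estimates, which are proved in Section~\ref{SectLemmas}. Lemma~\ref{conelemma} gives an exponent $\lambda=\lambda(\theta)$, with $\lambda\to1$ as $\theta\to0$, such that for $R\ge1$ and $x\in Q_0$,
\begin{gather}
\Pr^{x+\e}\{S\text{ reaches distance $R$ from $x$ before leaving }x+K\}\le CR^{-\lambda},\label{coneupper}\\
\Pr^{x+\e}\{S\text{ hits $A^+$ before leaving }Q\cap(x+K)\}\ge cN^{-\lambda}.\label{conelower}
\end{gather}
The same bounds hold for the walk from $x$ in the cone $x+\e-K$, with $A^-$ in place of $A^+$. Next, for $y\in Q_0$, an integer $1\le\rho\le N$, and a path $\beta$, let
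\[ M_{y,\rho}(\beta)=m\{\ell\subset Q:\ell\cap\beta\ne\emptyset,\ \ell\text{ has a vertex of height at most }y_1-\rho\}. \]
Proposition~\ref{gainprop} shows that there is a $\delta>0$, \emph{not depending on $\theta$}, such that
\begin{equation}\label{gain}
\Phi(y,\rho):=\sum_\beta w_{D_y^+}(\beta)\,\psi(\beta)\,e^{-M_{y,\rho}(\beta)}\le C\rho^{-\lambda}\,(\rho/N)^{1+\delta}\,\max_QH_D .
\end{equation}
The sum is over self-avoiding paths from $y+\e$ in $D_y^+$. The constants $c,C$ in these estimates depend only on $\theta$.

We now fix $\theta\le1/10$ so small that $\lambda<1+\delta/6$, and we set $s=\delta/2$. For the rest of this section constants may depend on $\Gamma$.

\begin{lemma}\label{moments}
Suppose that the data are $\Gamma$-admissible, and let $q=Nab/H_D(u)$. For $x,y\in Q_0$, let $\rho=\rho(x,y)=\max\{1,\lceil|x-y|\rceil\}$. Then
\[ \E[f_x]\ge c\,q\,N^{-1-2\lambda},\qquad \E[f_xf_y]\le C\,q\,N^{-2-4\lambda}\,(\rho/N)^{\delta-3\lambda}. \]
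\end{lemma}

\begin{proof}
Suppose that $x$ is a gate of $\eta$, and let $\eta^-,\eta^+$ be the parts before and after the step from $x$ to $x+\e$. By~\eqref{loopformula},
\begin{equation}\label{factor}
w_D(\eta)\,f_x(\eta)=\tfrac16\,w_{D_x^-}(\eta^-)\,w_{D_x^+}(\eta^+).
\end{equation}
Since $D_x^-$ and $D_x^+$ are disjoint, every such pair $(\eta^-,\eta^+)$ occurs. Therefore
\[ H_D(u)\,\E[f_x]=\tfrac16\,G_{D_x^-}(x,u)\,H_{D_x^+}(x+\e). \]
Stop the walks from $x$ and $x+\e$ when they hit $A^-$ and $A^+$, respectively. By~\eqref{conelower}, the right side is at least $cN^{-2\lambda}ab$, which is the first claim. Similarly, stopping the walk from $x$ at distance $N/2$ and using~\eqref{coneupper} and~\eqref{admissible} gives
\begin{equation}\label{firstpiece}
G_{D_x^-}(x,u)\le CN^{-\lambda}a.
\end{equation}

Now suppose that $x\ne y$ are both gates, and that $\eta$ visits $x$ first. Then $y-x\in K$. By convexity, $D_x^-\subset D_y^-$ and $D_y^+\subset D_x^+$. Removing the two marked steps divides $\eta$ into
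\[ \eta^1\subset D_x^-,\qquad\eta^2\subset D_{x,y}:=D_x^+\cap D_y^-,\qquad\eta^3\subset D_y^+. \]
The loops that are neither $x$-forbidden nor $y$-forbidden are exactly those contained in one of these three disjoint sets. In the product $f_xf_y$, a loop meeting $\eta$ that is forbidden for both points is counted twice. Hence
\begin{equation}\label{key}
w_D(\eta)\,f_x(\eta)f_y(\eta)=\tfrac1{36}\,w_{D_x^-}(\eta^1)\,w_{D_{x,y}}(\eta^2)\,w_{D_y^+}(\eta^3)\,e^{-m^*},
\end{equation}
where $m^*$ is the measure of the loops in $D$ that meet $\eta$ and are both $x$-forbidden and $y$-forbidden.

A loop counted in $M_{y,\rho}(\eta^3)$ meets $D_y^+$, so it lies in neither $D_x^-$ nor $D_y^-$. It has a vertex in $Q$ of height at most $x_1$, so it lies in neither $D_x^+$ nor $D_y^+$. Thus $m^*\ge M_{y,\rho}(\eta^3)$, and summing~\eqref{key} gives
\[ H_D(u)\,\E[f_xf_y]\le G_{D_x^-}(u,x)\,G_{D_{x,y}}(x+\e,y)\,\Phi(y,\rho). \]
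Note that $D_{x,y}\subset(x+K)\cap(y+\e-K)$. Run a walk from each of the two arguments of $G_{D_{x,y}}$ until it reaches distance $\rho/4$ from the apex of its cone. Then~\eqref{coneupper} and~\eqref{green} give
\[ G_{D_{x,y}}(x+\e,y)\le C\rho^{-1-2\lambda}; \]
for bounded $\rho$ this is trivial. With~\eqref{firstpiece},~\eqref{gain}, and~\eqref{admissible}, we get
\[ H_D(u)\,\E[f_xf_y]\le C\,ab\,N^{-\lambda}\rho^{-1-3\lambda}(\rho/N)^{1+\delta}, \]
which is the second claim. If $x=y$, then $f_x^2\le f_x\exp[-M_{x,1}(\eta^+)]$. So~\eqref{factor} gives $H_D(u)\,\E[f_x^2]\le G_{D_x^-}(u,x)\,\Phi(x,1)$, and the same bound follows.
\end{proof}

For the walk itself and for half-spaces, the corresponding bound has $\delta=0$ and $\lambda=1$. The sum of $\rho^{-3}$ over $y$ then diverges logarithmically, in agreement with~\cite{Per}. The factor $e^{-m^*}$ in~\eqref{key} removes this divergence and leaves room to narrow the cones.

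\begin{proposition}\label{cubeprop}
For every $\Gamma$ there exist $c,C,N_0\in(0,\infty)$ such that the following holds for $\Gamma$-admissible data with $N\ge N_0$. With probability at least $c$, the set of gates of the LERW associated with $(D,u,\psi)$ carries a probability measure $\nu$ with
\begin{equation}\label{energy}
\sum_{x,y}\nu(x)\,\nu(y)\left(\frac{N}{1+|x-y|}\right)^s\le C.
\end{equation}
On this event there are at least $N^s/C$ gates.
\end{proposition}

\begin{proof}
Let $\mu(x)=q^{-1}N^{2\lambda-2}f_x$ for $x\in Q_0$, and set
\[ Z=\sum_x\mu(x),\qquad \mathcal E=\sum_{x,y}\mu(x)\,\mu(y)\,[N/\rho(x,y)]^s. \]
Then $Z^2\le\mathcal E$. By Lemma~\ref{moments}, $\E[Z]\ge c$. For each $x$ there are $O(\rho^2)$ vertices $y$ with $\rho(x,y)=\rho$, and $q\ge1/\Gamma$. Therefore
\[ \E[\mathcal E]\le\frac{C}{N}\sum_{1\le\rho\le N}(\rho/N)^{2+\delta-3\lambda-s}\le C, \]
because $2+\delta-3\lambda-s>-1$. The Paley--Zygmund inequality shows that $Z\ge\E[Z]/2$ with probability bounded below. By Markov's inequality, this remains true if we also require that $\mathcal E$ be at most a large constant. On the resulting event, $\nu=\mu/Z$ satisfies~\eqref{energy}. The diagonal terms in~\eqref{energy} give $\sum_x\nu(x)^2\le CN^{-s}$, and the last claim follows from the Cauchy--Schwarz inequality.
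\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{planes}, and \ref{spheres}}\label{SectProof}

We first explain how gates pass to the limit. Couple the curves so that $\gamma_n\to\gamma$ uniformly almost surely, along powers of two. Suppose that cubes $Q$ are chosen so that $n^{-1}Q$ converges to a cube $Q^*$ of side $2r^*>0$. Suppose also that, for infinitely many $n$, the event of Proposition~\ref{cubeprop} holds for a subpath of $\eta_n$ that contains all the vertices of $\eta_n$ in $Q$.

Along a subsequence, the rescaled measures converge to a probability measure $\nu$ supported in the interior of $Q^*$. By lower semicontinuity,
\begin{equation}\label{limitenergy}
\iint|x-y|^{-s}\,\nu(dx)\,\nu(dy)\le C\,(r^*)^{-s}.
\end{equation}
Each $x$ in the support of $\nu$ is a limit of rescaled gates $\gamma_n(t_n)$. Since $\gamma$ is injective, $t_n\to t$, where $\gamma(t)=x$. The definition of a gate then gives
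\begin{equation}\label{limitcone}
\gamma[0,t]\cap{\rm int}\,Q^*\subset x-\overline K,\qquad\gamma[t,1]\cap{\rm int}\,Q^*\subset x+\overline K.
\end{equation}
In particular, $x$ is an $(\e,\theta)$-cone point.

\subsection{Planes and spheres}

\begin{proof}[Proof of Theorem~\ref{planes}]
Take $(D,u,\psi)=(\Lambda_n,0,\psi_n)$ and $N=n/8$. Center $Q$ at $\lfloor n/2\rfloor\e$, and let
\[ V^\pm=\{z\in\Lambda_n:\pm(z_1-\lfloor n/2\rfloor)\ge N/2\}. \]
Then $H_D\equiv1$, and $G_D(0,\cdot)\le C/n$ on $Q$. Also $a\ge c/n$ by~\eqref{greenlower}, and $b\ge c$ by the invariance principle. So the data are $\Gamma$-admissible for a fixed $\Gamma$. If $x$ is a gate, then the step from $x$ to $x+\e$ is the only crossing of $\{z_1=x_1+\frac12\}$. Distinct gates therefore give distinct planes, and the first assertion follows from Proposition~\ref{cubeprop}.

With probability at least $c$, the event of that proposition occurs for infinitely many $n$ in our coupling. Let $\nu$ be a limit measure as above. By~\eqref{limitcone} and the choice of $V^\pm$, each $x$ in the support of $\nu$ is the only point of $\gamma$ of height $x_1$. The support has dimension at least $s$ by~\eqref{limitenergy}. Any two of its points differ by an element of $\pm\overline K$, so the height is bi-Lipschitz on it. This proves the second assertion for $v=\e$, and rotation invariance gives it for every $v$.
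\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Let $R\ge10n$, and condition on $\eta_R$ up to its first vertex $u$ outside $\Lambda_n$. The remainder is associated with a triple $(D,u,\psi_R)$, where $D\supset\Lambda_R\setminus\Lambda_n$. Take $N=\theta n/10$, center $Q$ at $3n\e$, and let
\[ V^-=\{z\in D:|z|\le3n-N/2\},\qquad V^+=\{z\in D:|z|\ge3n+9N/16\}. \]
On $Q$ we have $0\le|z|-z_1\le N/16$, so these sets meet $Q$ as required. Let $\alpha$ be the probability that a walk from $u$ leaves $\Lambda_{2n}$ before leaving $D$. Then $H_D\le1$, $H_D(u)\le\alpha$, and $G_D(u,\cdot)\le C\alpha/n$ on $Q$. Also $a\ge c\alpha/n$ by~\eqref{greenlower}. Finally $b\ge c$, since by~\eqref{green} a walk from $A^+$ has probability at least $c$ of never entering $\Lambda_{3n+9N/16}$. So the data are $\Gamma$-admissible for a fixed $\Gamma$.

If $z,y\in Q$ are vertices with $y-z\in K$, then
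\[ |y|-|z|\ge\frac{(y-z)\cdot z}{|z|}\ge(y_1-z_1)\,\frac{z_1-|z'|/\theta}{|z|}\ge\frac34 . \]
Hence if $x$ is a gate, all vertices up to $x$ have norm at most $|x|+1/4$, and all later vertices have norm at least $|x|+3/4$. Let $E_n$ be the event that there are at least $cn^s$ times as in the theorem. By Proposition~\ref{cubeprop}, its conditional probability for $\eta_R$ is at least $c$.

By transience, almost surely $\eta_R$ and $\eta$ agree up to their last visits to $\Lambda_{5n}$ for all large $R$. Thus $\Pr(E_n\mid\mathcal F_n)\ge c$ for the infinite path and all large $n$, where $\mathcal F_n$ is generated by $\eta$ up to its first exit from $\Lambda_n$. L\'evy's zero-one law now shows that $\bigcup_{n\ge n_0}E_n$ has probability one for every $n_0$.
\end{proof}

\subsection{Cone points on every subarc}

To prove Theorem~\ref{main} we insert cone points into small balls and count the possible insertions. The counting is in the spirit of Kesten's pattern theorem~\cite{Kes}. Let $\cones$ be the set of $(\e,\theta)$-cone points of $\gamma$. For fixed $\eps$, condition~\eqref{conetime} is closed in the curve and the time. So $\cones$ is $\sigma$-compact, and the events below are universally measurable.

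A continuous real function has only countably many local extreme values. By Fubini's theorem, for each $k\ge1$ we can choose $r_k\in[2^{-k},2^{-k+1})$ such that, almost surely, $r_k$ is not a local extreme value of $t\mapsto|\gamma(t)-z|$ for any $z\in2^{-k-1}\Z^3$. Let $\balls$ be the family of open balls with radius $r_k$ and center in $2^{-k-1}\Z^3$, for $k\ge1$. We write $r_B$ for the radius of $B$, and $2B$ for the closed concentric ball of radius $2r_B$.

Fix an open ball $U$ whose closure lies in $\{0<|z|<1\}$, and let $\balls_U=\{B\in\balls:2B\subset U\}$. If $\gamma$ meets $B\in\balls_U$, let $\sigma_B$ and $\tau_B$ be the infimum and supremum of $\{t:\gamma(t)\in B\}$. Let $O_B(\gamma)$ be the pair of curves $\gamma[0,\sigma_B]$, $\gamma[\tau_B,1]$, each reparametrized linearly by $[0,1]$. Define $O_B(\gamma_n)$ in the same way, using the first and last vertices in $B$. By the choice of the radii, almost surely one of two things happens. Either $\gamma$ misses $\overline B$, or $\gamma$ meets $B$ and $O_B(\gamma_n)\to O_B(\gamma)$.

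Let $\Sigma_B$ be the event that $\gamma$ meets $B$ and $|\gamma(\sigma_B)-\gamma(\tau_B)|>r_B/10$. Let $\Pi_B$ be the event that $\gamma$ meets $B$, that $\gamma[\sigma_B,\tau_B]\subset2B$, and that $\cones\cap B$ carries a probability measure $\nu$ with
\begin{equation}\label{ballenergy}
\iint|x-y|^{-s}\,\nu(dx)\,\nu(dy)\le C_1\,r_B^{-s}.
\end{equation}

\begin{lemma}\label{insertion}
There exist $C_1<\infty$ and $c>0$ such that for every $B\in\balls_U$,
\[ \Pr\{O_B(\gamma)\in\cdot\,,\ \Pi_B\}\ge c\,\Pr\{O_B(\gamma)\in\cdot\,,\ \Sigma_B\}. \]
\end{lemma}

\begin{proof}
For $n$ a large power of two, the center of $nB$ is a lattice point. Translate it to the origin, and let $R=nr_B$ and $N=R/4$. Condition on $\eta_n$ up to its first vertex $u$ in $\Lambda_R$, and from its last vertex $\tilde u$ in $\Lambda_R$ onward. Suppose that $|u-\tilde u|>R/10$. The middle part is associated with a triple $(D,u,1_{\{\tilde u\}})$, where $D\supset\Lambda_R$.

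Let $\alpha$ be the probability that a walk from $u$ reaches distance $R/100$ from $u$ before leaving $D$, and define $\tilde\alpha$ in the same way for $\tilde u$. The strong Markov property, the symmetry of $G_D$, and~\eqref{green} give
\[ \max_QG_D(u,\cdot)\le C\alpha/R,\qquad\max_QH_D\le C\tilde\alpha/R,\qquad H_D(u)\le C\alpha\tilde\alpha/R. \]

Choose disjoint connected open subsets $T^-,T^+$ of the unit ball as follows. The set $T^-$ consists of neighborhoods of $R^{-1}A^-$ and of the cap
\[ \{z:|z-u/R|=1/100,\ |z|\le1-1/1000\}, \]
joined by a tube. It stays at positive distance from the ball of radius $1/100$ about $\tilde u/R$, and it meets $R^{-1}Q$ only in $\{z_1\le-1/8\}$. The set $T^+$ has the corresponding properties for $A^+$, with $u$ and $\tilde u$ exchanged. One such choice serves for all nearby values of $(u/R,\tilde u/R)$. By compactness, finitely many choices suffice for all $u,\tilde u$ and all large $R$. Set
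\[ V^-=RT^-\cup\{z\in D:|z-u|<R/100\},\qquad V^+=RT^+\cup\{z\in D:|z-\tilde u|<R/100\}. \]
By Lemma~\ref{inward} below and~\eqref{greenlower}, $a\ge c\alpha/R$ and $b\ge c\tilde\alpha/R$. Hence the data are $\Gamma$-admissible for an absolute constant $\Gamma$.

Let $\Sigma_B^n$ be the event that $\gamma_n$ has a vertex in $B$ and $|u-\tilde u|>R/10$. Let $\Pi_B^n$ be the subevent on which the middle part satisfies the conclusion of Proposition~\ref{cubeprop}. For every bounded continuous $\phi\ge0$, we have shown that
\[ \E[\phi(O_B(\gamma_n));\,\Pi_B^n]\ge c\,\E[\phi(O_B(\gamma_n));\,\Sigma_B^n]. \]
On $\Sigma_B$, the event $\Sigma_B^n$ holds for all large $n$. On $\Pi_B^n$, the middle part lies in $V^-\cup Q\cup V^+\subset\Lambda_{2R}$. So if $\Pi_B^n$ occurs infinitely often, then $\Pi_B$ occurs, by~\eqref{limitenergy} and~\eqref{limitcone}. Fatou's lemma, applied on each side, gives
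\[ \E[\phi(O_B(\gamma));\,\Pi_B]\ge c\,\E[\phi(O_B(\gamma));\,\Sigma_B], \]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a Borel set \emph{thin} if it carries no probability measure $\nu$ with $\iint|x-y|^{-s}\,d\nu\,d\nu<\infty$. A measure for which this integral is finite gives no mass to thin sets, and a set that is not thin has dimension at least $s$. Let $E$ be the event that $\cones\cap U$ is thin. We will show that
\begin{equation}\label{goal}
\Pr(E\cap\{\gamma\text{ meets }U\})=0.
\end{equation}

For $B\in\balls_U$, let $E_B$ be the event that $\gamma$ meets $B$ and $(\cones\cap U)\setminus\gamma[\sigma_B,\tau_B]$ is thin. This event is determined by $O_B(\gamma)$, because~\eqref{conetime} is a local condition. By Lemma~\ref{insertion},
\begin{equation}\label{onetoone}
\Pr(E\cap\Sigma_B)\le\Pr(E_B\cap\Sigma_B)\le C\,\Pr(E_B\cap\Pi_B).
\end{equation}

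We claim that at most a fixed number of the events $E_B\cap\Pi_B$ can occur together. Suppose that they occur for both $B$ and $B'$. Since $E_B$ holds, the measure provided by $\Pi_{B'}$ is carried by $\gamma[\sigma_B,\tau_B]\subset2B$. Thus $B'$ meets $2B$, and~\eqref{ballenergy} gives $(4r_B)^{-s}\le C_1r_{B'}^{-s}$. By symmetry, $r_B$ and $r_{B'}$ are comparable. Given $B$, only a bounded number of balls $B'\in\balls$ have these properties, which proves the claim. Summing~\eqref{onetoone}, we obtain
\begin{equation}\label{finite}
\E\Big[1_E\sum_{B\in\balls_U}1_{\Sigma_B}\Big]<\infty .
\end{equation}

On the other hand, suppose that $\gamma(t)\in U$. For small $\eps>0$, let $x\in\gamma[0,t-\eps]$ and $y\in\gamma[t+\eps,1]$ realize the distance $d>0$ between these two arcs. As $\eps\to0$ we have $d\to0$, and $x,y\to\gamma(t)$ because $\gamma^{-1}$ is uniformly continuous. Choose $k$ with $d\le2^{-k}<2d$. The midpoint of $x$ and $y$ is within distance $(\sqrt3/4)2^{-k}$ of $2^{-k-1}\Z^3$. So some $B\in\balls$ of radius $r_k<4d$ contains both $x$ and $y$, and $B\in\balls_U$ if $\eps$ is small. Then $\sigma_B\le t-\eps$ and $\tau_B\ge t+\eps$, and therefore
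\[ |\gamma(\sigma_B)-\gamma(\tau_B)|\ge d>r_B/4 . \]
Thus $\Sigma_B$ occurs for infinitely many $B\in\balls_U$. Together with~\eqref{finite}, this proves~\eqref{goal}.

Apply~\eqref{goal} to all balls $U$ with rational center and radius. Since $\gamma$ is injective, for each interval $I$ one of these balls satisfies $\emptyset\neq U\cap\gamma[0,1]\subset\gamma(I)$. Hence, almost surely, $\cones\cap\gamma(I)$ has dimension at least $s$ for every $I$. By rotation invariance, the same holds for the $(v_0,\theta)$-cone points, simultaneously for all $v_0$ in a countable dense set of directions.

Let $v$ be any unit vector. If $v_0$ is close enough to $v$, then $\overline{K_\theta(v_0)}\subset\overline{K_{\theta/2}(v)}$. So the $(v,\theta/2)$-cone points in $\gamma(I)$ have dimension at least $s$. Cover them by countably many sets, each consisting of the points that satisfy~\eqref{conetime} with $\eps=1/j$ and whose times lie in a given interval of length $1/j$. Two points of such a set differ by an element of $\pm\overline{K_{\theta/2}(v)}$, so $z\mapsto v\cdot z$ is bi-Lipschitz on it. This proves the theorem, with $\theta/2$ in place of $\theta$.
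\end{proof}

\subsection{Some lemmas about random walk}\label{SectLemmas}

It remains to prove~\eqref{coneupper}, \eqref{conelower}, \eqref{gain}, and the estimate used in Lemma~\ref{insertion}. Here $\theta\in(0,1/10]$ is arbitrary.

We use the following case of a result of Denisov and Wachtel~\cite[Theorems 1 and 3]{DW}. Let $S$ start at $\e$, and let $\tau$ be its exit time from $K$. Define $\lambda>0$ by requiring that $\lambda(\lambda+1)$ be the first Dirichlet eigenvalue of the spherical cap $K\cap\{|z|=1\}$. Then for some $c>0$,
\begin{equation}\label{DWtail}
\Pr\{\tau>j\}\sim c\,j^{-\lambda/2},\qquad j\to\infty,
\end{equation}
and the law of $S_j/\sqrt j$ given $\{\tau>j\}$ converges to a law with a density on $K$. As $\theta\to0$, the cap increases to a hemisphere, whose first eigenvalue is $2$. Hence $\lambda\to1$.

\begin{lemma}\label{conelemma}
The bound~\eqref{coneupper} holds for all $R\ge1$, and~\eqref{conelower} holds for all large $N$.
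\end{lemma}

\begin{proof}
Let $g(R)$ be the probability in~\eqref{coneupper}, and let $R\ge2$. By Doob's inequality, the walk moves a distance $R-1$ within $\eps R^2$ steps with probability at most $4\eps$. Hence
\[ g(2R)\le\Pr\{\tau>\eps R^2\}+4\eps\,g(R). \]
Taking $4\eps=2^{-\lambda-1}$ and using~\eqref{DWtail}, we get $(2R)^\lambda g(2R)\le C+\frac12R^\lambda g(R)$. This gives~\eqref{coneupper} by induction.

Choose a compact set $F\subset K$ such that $\Pr\{S_j\in\sqrt jF\mid\tau>j\}\ge1/2$ for large $j$, and take $j=\lfloor\eps N^2\rfloor$. Consider the event that $S_j\in\sqrt jF$ and that $S[0,j]$ lies in $K\cap\Lambda_{N/4}$. Its probability is at least
\[ \tfrac12\,\Pr\{\tau>j\}-g(N/4)\ge(c\,\eps^{-\lambda/2}-C)\,N^{-\lambda}, \]
which is at least $N^{-\lambda}$ for a small fixed $\eps$. On this event, both $x+S_j$ and $A^+$ lie at distance at least $cN$ from the boundary of the convex set $Q\cap(x+K)$. The invariance principle now gives~\eqref{conelower}. The proof for the reversed cone is the same.
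\end{proof}

Let $X$ be simple random walk conditioned to stay in $\mathbb H=\{z_1\ge1\}$. This is the Markov chain that moves from $z$ to a neighbor $y$ with probability $y_1/(6z_1)$. Started at height $R$, it ever reaches a height $r\le R$ with probability $r/R$. Its Green's function in $A\subset\mathbb H$ is $G_A(z,y)\,y_1/z_1$.

For a path $\beta$, let $\beta^{(r)}$ be $\beta$ stopped at its first vertex of height $r$. Let $\mass_r(\beta)$ be the measure of the loops that meet $\beta^{(4r)}$, have diameter at most $25r$, and have minimal height in $(-2r,-r]$. The next lemma says that this quantity is of order one with positive probability. Its proof uses the symmetry argument of Lyons, Peres, and Schramm~\cite{LPS}. For a related hitting estimate, see~\cite[Theorem 3.1]{SS}.

\begin{lemma}\label{onescale}
There exist an integer $J\ge2$ and $c_0,p_0\in(0,1]$ such that the following holds. Let $R\ge1$ be an integer and $r=JR$. Let $\omega$ be a path in $\{1\le z_1\le R\}$ that ends at height $R$, and start $X$ at its endpoint. If $\beta$ is the loop erasure of the concatenation $\omega\oplus X[0,\infty)$, then
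\[ \Pr\{\mass_r(\beta)\ge c_0\}\ge2p_0. \]
\end{lemma}

\begin{proof}
We may assume that $\omega$ ends at $R\e$. We take $J$ large, and the constants below do not depend on it. Let
\[ W=\{0<z_1<4r,\ |z'|_\infty<4r\},\qquad W_0=\{2r\le z_1\le3r,\ |z'|_\infty\le r\}. \]
For a suitable $\zeta\asymp1/r$, the function $\sinh(\zeta z_1)\cos(\pi z_2/6r)\cos(\pi z_3/6r)$ is discrete harmonic. Optional stopping shows that for $1\le i<r$,
\begin{equation}\label{ruin}
\Pr^{i\e}\{S\text{ leaves }\{0<z_1<r,\ |z'|_\infty<3r\}\text{ at height }r\}\ge c\,i/r.
\end{equation}
Using~\eqref{ruin} and~\eqref{greenlower} for the lower bound, and gambler's ruin and~\eqref{green} for the upper bound, we get
\[ cR/r^2\le G_W(R\e,y)\le G_{\mathbb H}(R\e,y)\le CR/r^2,\qquad y\in W_0. \]

Let $Y$ be an independent copy of the chain started at $10r\e$. Let $\mathcal I$ be the set of pairs $(j,k)$ such that $X_j=Y_k\in W_0$ and $X[0,j]\subset W$. For $y\in W_0$, the expected numbers of visits to $y$ by $X$, by $X$ before it leaves $W$, and by $Y$ are all comparable to $1/r$. Therefore
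\[ \E|\mathcal I|\ge cr,\qquad\E\big[|\mathcal I|^2\big]\le\frac{C}{r^2}\sum_{y,z\in W_0}\frac1{(1+|y-z|)^2}\le Cr^2 . \]

For $(j,k)\in\mathcal I$, let $\beta_j=\LE(\omega\oplus X[0,j])$. Let $i_X$ and $i_Y$ be the indices of the first vertices of $\beta_j$ that lie on $X[j,\infty)$ and $Y[k,\infty)$, respectively. Given $X[0,j]$ and $Y[0,k]$, these two futures are independent with the same law. So $i_Y\le i_X$ with conditional probability at least $1/2$. By the second moment inequality, with probability at least some $c_1>0$ there is a pair in $\mathcal I$ with $i_Y\le i_X$.

The path $\beta_j[0,i_X]$ is an initial segment of $\beta$, because its vertices other than the last are not visited after time $j$. It lies in $\omega\cup W$, so it is part of $\beta^{(4r)}$. If $i_Y\le i_X$, then $Y$ hits it. The probability that $Y$ hits $\omega$ is at most $1/(10J)$, and we fix $J$ so that this is at most $c_1/2$. Then $Y$ hits $A:=\beta^{(4r)}\cap W$ with probability at least $c_1/2$. Hence, with probability at least $2p_0:=c_1/4$,
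\[ \Pr\{Y\text{ hits }A\mid X\}\ge c_1/4 . \]
Since $A$ lies below height $10r$, simple random walk from $10r\e$ is at least as likely as $Y$ to hit $A$. By~\eqref{capacity}, $\Cp(A)\ge cr$ on this event.

It remains to pass from capacity to loops. Let
\[ W_1=\{-2r<z_1<8r,\ |z'|_\infty<8r\},\quad F=W_1\cap\{z_1=-r\},\quad F_0=F\cap\{|z'|_\infty\le r\}. \]
Consider the rooted loops in $W_1$ that start at some $x\in A$, first hit $F$ at some $y\in F_0$, and end at their first subsequent visit to $A$. Such a loop passes from $F$ to $A$ only once, so it determines its root, and its measure as an unrooted loop is $p(\ell)$. All these loops are counted in $\mass_r(\beta)$. Thus, for the walk killed on leaving $W_1$,
\[ \mass_r(\beta)\ge\sum_{y\in F_0}\sum_{x\in A}\Pr^x\{S\text{ first hits $F$ at }y\}\;\Pr^y\{S\text{ first hits $A$ at }x\}. \]
By reversibility, the first factor equals $\frac16G_{W_1\cap\{z_1>-r\}}(y+\e,x)$. This is at least $c/r^2$, by~\eqref{ruin} with $i=1$ and~\eqref{greenlower}. The sum over $x$ of the second factor is at least $c\,\Cp(A)/r\ge c$, by~\eqref{capacity} and~\eqref{greenlower}. Since $|F_0|\ge r^2$, the lemma follows.
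\end{proof}

\begin{proposition}\label{gainprop}
There exists $\delta>0$ such that for every $\theta\in(0,1/10]$, the bound~\eqref{gain} holds with a constant $C=C(\theta)$.
\end{proposition}

\begin{proof}
With $J,c_0,p_0$ as in Lemma~\ref{onescale}, choose an integer $L$ so large that
\[ \eps_L:=\sum_{j\ge1}4J\,(e/L)^j\le\tfrac12\,p_0\,(1-e^{-c_0}). \]
In particular, $L\ge8J$ and $4J/L\le p_0$. Define $\delta$ by $L^{-\delta}=1-\frac12p_0(1-e^{-c_0})$. These choices do not involve $\theta$.

Translate $y$ to the origin, so that heights are measured from $y_1$. Write $h^*=\max_QH_D$ and $M=M_{y,\rho}$. If $\rho>\theta N/100$, the claim follows from $\Phi(y,\rho)\le H_{D_y^+}(\e)\le CN^{-\lambda}h^*$, which holds by~\eqref{coneupper}. Otherwise, let
\[ R_k=\rho L^k,\qquad r_k=JR_k, \]
and let $n\ge0$ be the largest integer with $R_n\le\theta N/100$. The part of $K$ of height at most $R_n$ lies within distance $N/50$ of the apex, and so lies well inside $Q$.

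By~\eqref{loopformula}, $\Phi(y,\rho)$ is the sum of $p(\omega)\,\psi(\omega)\,e^{-M(\LE(\omega))}$ over paths $\omega$ from $\e$ in $D_y^+$. Any path with $\psi(\omega)>0$ leaves $Q$, and so it reaches height $R_n$ while still in $K\cap Q$. The same is true of its loop erasure $\beta$. For $k<n$, the loops counted in $\mass_{r_k}(\beta)$ therefore lie in $Q$. They reach height $-\rho$, and different values of $k$ give disjoint sets of loops. Hence
\begin{equation}\label{sumscales}
M(\beta)\ge\sum_{k=0}^{n-1}\mass_{r_k}(\beta).
\end{equation}

Let $\sigma_k$ be the first time at which $\omega$ has height $R_k$. For $k<n$, let $\chi_k$ be the indicator of the event
\[ \mass_{r_k}\big(\LE(\omega[0,\sigma_{k+1}])\big)\ge c_0. \]
For $i<n$, let $\Delta_i$ be the number of $k\in\{0,\dots,i-1\}$ such that $\omega[\sigma_i,\sigma_{i+1}]$ visits $\{z_1\le4r_k\}$. Let $\Delta_n$ be the number of $k<n$ such that $\omega$ visits $K\cap\{z_1\le4r_k\}$ after time $\sigma_n$.

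If $\omega$ does not visit $K\cap\{z_1\le4r_k\}$ after time $\sigma_{k+1}$, then $\beta$ and $\LE(\omega[0,\sigma_{k+1}])$ agree until they reach height $4r_k$. This fails for at most $\Delta_0+\dots+\Delta_n$ values of $k$. So~\eqref{sumscales} gives
\begin{equation}\label{product}
e^{-M(\beta)}\le e^{c_0\Delta_n}\prod_{k=0}^{n-1}e^{-c_0\chi_k+c_0\Delta_k}.
\end{equation}

We first sum over the part of $\omega$ after $\sigma_n$. Its total weight, including $\psi$, is at most $h^*$. If $\Delta_n\ge j\ge1$, this part visits a vertex of $K$ of height at most $4r_{n-j}$, and must then climb to height $R_n$ without reaching height $0$. By gambler's ruin, such paths have weight at most $(4r_{n-j}/R_n)\,h^*=4JL^{-j}h^*$. With the factor $e^{c_0\Delta_n}$, the sum is therefore at most $(1+\eps_L)h^*\le2h^*$.

Next we sum over $\omega[\sigma_0,\sigma_n]$, keeping only the constraint that it stays in $\mathbb H$. The weight of such a path is $R_0/R_n=L^{-n}$ times its probability under the chain $X$. Under this chain, condition on $\omega[0,\sigma_k]$. The probability of returning to height $4r_k$ after time $\sigma_{k+1}$ is $4J/L\le p_0$. So Lemma~\ref{onescale} shows that $\chi_k=1$ with probability at least $p_0$. Also, $\Delta_k\ge j$ with probability at most $4JL^{-j}$. Since
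\[ e^{-c_0\chi_k+c_0\Delta_k}\le e^{-c_0\chi_k}+(e^{c_0\Delta_k}-1), \]
the conditional expectation of the left side is at most
\[ 1-p_0(1-e^{-c_0})+\eps_L\le L^{-\delta}. \]
Both $\chi_k$ and $\Delta_k$ are determined by $\omega[0,\sigma_{k+1}]$. Thus the product over $k$ in~\eqref{product} has expectation at most $L^{-n\delta}$.

Finally, the sum over $\omega[0,\sigma_0]$ is at most $C\rho^{-\lambda}$, by~\eqref{coneupper}. Altogether,
\[ \Phi(y,\rho)\le C\rho^{-\lambda}L^{-n(1+\delta)}h^*. \]
Since $L^{-n}\le100L\rho/(\theta N)$, this proves~\eqref{gain}.
\end{proof}

The last lemma says that obstacles outside a ball cannot prevent the walk from moving into the ball. Estimates of this kind, and their proof by comparison with a harmonic function, are standard in the study of LERW; see~\cite{LawTwo}.

\begin{lemma}\label{inward}
There exists $c>0$ such that the following holds for all large $R$. Let $D\supset\Lambda_R$, and let $u\in\Lambda_R$ with $|u|\ge R-1$. Let $\xi$ be the first time $j$ with $|S_j-u|\ge R/100$, and let $E=\{S[0,\xi]\subset D\}$. Then
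\[ \Pr^u\big(E\cap\{|S_\xi|\le R-R/1000\}\big)\ge c\,\Pr^u(E). \]
\end{lemma}

\begin{proof}
Let $d=R/100$ and $\bar u=u/|u|$. Let $x$ and $y$ be lattice points closest to $(R-5)\bar u$ and $(R-2d)\bar u$, respectively. The vertices $u$ and $x$ are joined by a path of bounded length in $\Lambda_R$. So starting the walk at $x$ instead of $u$ changes each of the two probabilities by at most a bounded factor.

Let $\phi=G(\cdot,y)$. We have $|x-y|\le2d-3$, while $|z-y|\ge2d-1$ for every $z\notin D$. By~\eqref{green}, $\phi\le\phi(x)$ outside $D$ when $R$ is large. Stopping the martingale $\phi(S_j)$ at time $\xi$ or on leaving $D$, whichever comes first, gives
\[ \E^x[\phi(S_\xi)\mid E]\ge\phi(x). \]
Let $t=(u-S_\xi)\cdot\bar u/d$. Then $|S_\xi-y|^2=(5-4t+o(1))\,d^2$ as $R\to\infty$. Hence $\phi(S_\xi)\le2.1\,\phi(x)$ always, and $\phi(S_\xi)\le0.95\,\phi(x)$ if $t\le1/8$. It follows that $\Pr^x\{t>1/8\mid E\}\ge1/25$. If $t>1/8$, then
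\[ |S_\xi|\le|u|-td+\frac{d^2}{2|u|}\le R-\frac d{10}, \]
and the proof is complete.
\end{proof}

\end{document}
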